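\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cl}{\mathcal}
\newcommand{\qs}{\mathsf}

\title{Products of Many Infinite Sets in Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Kra, Moreira, Richter and Robertson \cite{KMRR} proved that a set of natural numbers of positive upper Banach density contains a sum of $k$ infinite sets for every $k$. They raised the corresponding problem for amenable groups \cite[Section 8]{KMRR}, and asked for which groups it holds even when $k=3$ \cite[Question 5.19]{Problems}. We prove the following.

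\begin{theorem}[Main Theorem]\label{main}
Let $G$ be a countably infinite amenable group which has, up to equivalence, only finitely many irreducible unitary representations of each finite dimension. Let $A\subseteq G$ have positive upper density along a two-sided F\o lner sequence. Then for every $k$ there are infinite sets $B_1,\ldots,B_k\subseteq G$ with
\[B_1B_2\cdots B_k\subseteq A.\]
\end{theorem}

\begin{corollary}\label{examples}
The conclusion holds for every countably infinite simple amenable group, and for every infinite finitely generated amenable group in which no subgroup of finite index maps onto $\mathbb Z$.
\end{corollary}

This includes the finitary alternating group, the simple groups of Juschenko and Monod \cite{JM}, and all infinite finitely generated amenable torsion groups, such as Grigorchuk's \cite{Grigorchuk}.

The case $k=2$ was proved for all amenable groups by Moreira, Richter and Robertson \cite{MRR}; in the integers it was a conjecture of Erd\H os, and Host \cite{Host} gave another proof. For general $k$, Li and Su \cite{LiSu} and Ackelsberg, Jamneshan and Shalom \cite{AJS} have extended the theorem of \cite{KMRR} to countable abelian groups. For the groups considered here we know of no published result beyond $k=2$. No infinite abelian group satisfies our hypothesis, and we do not settle the problem for arbitrary amenable groups.

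To find the sets $B_i$, one needs sequences along which all $k!$ iterated limits of $1_A(x_1\cdots x_k)$ equal $1$. In an abelian group every variable acts by the same shift, and the limits can be arranged into a single cube. In general a variable in the middle of the product acts in a way that depends on its neighbors, and different orders of limits lead to different systems.

We therefore keep the orders separate. We construct one probability space on which all iterated limits along an invariant mean, in all orders, are random variables. If the $k!$ limits of a function equal $1$ together with positive probability, a greedy argument produces the infinite sets. We then show that this property survives replacing one variable by a product $xy$. The orders in which $x$ precedes $y$ embed in an exchangeable array, so they succeed together with positive probability, and likewise for the other orders. The hypothesis on $G$ makes these two families relatively independent over a factor built from the Bohr compactification.

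Several ingredients are familiar. The greedy argument is a probabilistic form of the one used for Erd\H os cubes in \cite{KMRR}. The probability space is built in the manner of the sampling procedures of Aldous and Hoover (see \cite{Kallenberg}), and the array by relatively independent products, like the cube measures of Host and Kra \cite{HK}. The splitting into compact and weakly mixing parts is used as in \cite{MRR,Host}. The estimate in Lemma \ref{convolution} is the one behind Gowers' theory of quasirandom groups \cite{Gowers}, which Bergelson and Tao \cite{BT} brought to ultraproducts.

\section{Extensions by a Mean}
Taking a weak$^*$ limit point of F\o lner averages, we fix a mean $m$ on $\ell^\infty(G)$ which is invariant under left and right translations and has $m(1_A)>0$. We write $m_g$ for the mean in the variable $g$. Since $G$ is infinite, finite sets have mean $0$. The hypothesis on representations is not needed in any proof before Section \ref{bohr}.

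Random variables and $\sigma$-algebras are taken modulo null sets, and scalar random variables are bounded. We write $\cl A\perp_{\cl C}\cl A'$ when $\cl A$ and $\cl A'$ are conditionally independent given $\cl C$, that is, when $\E(\xi\mid\cl A'\vee\cl C)$ is $\cl C$-measurable for each $\cl A$-measurable $\xi$. We freely use the symmetry of this relation and the chain rule:
\[\cl A\perp_{\cl C}\cl A'\vee\cl A''\quad\Longleftrightarrow\quad
\cl A\perp_{\cl C}\cl A'\ \text{ and }\ \cl A\perp_{\cl C\vee\cl A'}\cl A''.\]

\begin{definition}
Let $(\Omega,\cl F,\PP)$ be a probability space. The uniformly bounded families $(\xi_g)_{g\in G}$ in $L^\infty(\Omega)$ form a commutative $C^*$-algebra. Let $\Omega^+$ be its spectrum, write $\Lim_g\xi_g$ for the Gelfand transform of a family, and give $\Omega^+$ the measure determined by
\[\E\Lim_g\xi_g=m_g\E\xi_g.\]
For $\cl A\subseteq\cl F$, let $\cl A^+$ be the $\sigma$-algebra generated by the limits of $\cl A$-measurable families.
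\end{definition}

We identify each $\xi$ with the limit of the constant family, so that $\cl A\subseteq\cl A^+$. The operation $\Lim$ preserves sums and products. It therefore commutes with continuous functions, and extends to families with values in a compact metric space. The joint distribution of any collection of limits depends only on the joint distribution of the families.

\begin{lemma}\label{plus}
For $\sigma$-algebras $\cl A,\cl A',\cl C\subseteq\cl F$:
\begin{enumerate}
\item $\E(\Lim_g\xi_g\mid\cl A^+)=\Lim_g\E(\xi_g\mid\cl A)$.
\item $\cl A^+\perp_{\cl A}\cl F$.
\item If $\cl A\perp_{\cl C}\cl A'$ then $\cl A^+\perp_{\cl C^+}\cl A'^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The limits of $\cl A$-measurable families form an algebra, which is dense in $L^2(\cl A^+)$. The two sides of (1) have the same integral against each of them. For (2), apply (1) to a constant family. For (3), apply (1) to an $\cl A$-measurable family and the $\sigma$-algebra $\cl A'\vee\cl C$.
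\end{proof}

Note that $(\cl A\vee\cl A')^+$ can be strictly larger than $\cl A^+\vee\cl A'^+$.

Suppose that $G$ acts on $\Omega$ preserving the measure, and let $T_g$ be the induced operator on functions. If $\cl A$ is preserved by the action, let $I(\cl A)$ consist of its invariant sets, and put
\[\cl A^\sharp:=\cl A\vee I(\cl A)^+.\]
The mean ergodic theorem takes the form
\[m_g\E(\eta\, T_g\xi)=\E\big(\eta\,\E(\xi\mid I(\cl F))\big),\]
and implies that $\cl A\perp_{I(\cl A)}I(\cl F)$.

\begin{lemma}\label{sharp}
If $\cl A\subseteq\cl F$ is preserved by the action then $\cl A^+\perp_{\cl A^\sharp}\cl F^\sharp$.
\end{lemma}
\begin{proof}
Lemma \ref{plus}(3) gives $\cl A^+\perp_{I(\cl A)^+}I(\cl F)^+$, and hence $\cl A^+\perp_{\cl A^\sharp}I(\cl F)^+$. Now let $\cl C=\cl A\vee I(\cl F)$. We have $\cl C^+\perp_{\cl C}\cl F$ and $\cl C\subseteq\cl A\vee I(\cl F)^+\subseteq\cl C^+$, so $\cl A^+$ is independent of $\cl F$ given $\cl A\vee I(\cl F)^+$. The chain rule combines the two statements.
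\end{proof}

\section{Iterated Limits}
Fix a finite set $L$ of variables. We want a space on which the extension above can be made for each variable, over everything that does not involve that variable. We build it by requesting limits one batch at a time and checking that the order of the requests does not matter.

\begin{definition}
A \emph{query at} $i\in L$ consists of a finite or countable sequence of queries, its \emph{parameters}, none of which involves $i$, together with Borel maps $\phi_g$, $g\in G$, to $[0,1]$ from the cube having one coordinate for each parameter. The query \emph{involves} $i$ and every variable involved in one of its parameters.
\end{definition}

This is a recursion on the number of variables involved, starting from queries with no parameters. A set $P$ of queries is \emph{closed} if it contains the parameters of its members. We write $P_i$ for the members at $i$, and $P_{\overline i}$ for the members not involving $i$. Each query $q$ will have a random \emph{answer} $Z_q\in[0,1]$. Let $Z_P=(Z_q)_{q\in P}$, let $\sigma(P)$ be the $\sigma$-algebra it generates, and put
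\[P[i]:=\sigma(P_i\cup P_{\overline i}).\]

We will need two ways of answering queries, so we isolate what they have in common.

\begin{definition}\label{rule}
A \emph{rule} assigns a law $\Gamma(\beta,R)$ on $[0,1]^{B\cup R}$, extending $\beta$, whenever $B$ is a countable closed set of queries not involving $i$, $\beta$ is a law on $[0,1]^B$, and $R$ is a countable set of queries at $i$ with parameters in $B$. We require that if $B'\subseteq B$ is closed and contains the parameters of $R'\subseteq R$, then the marginal on $B'\cup R'$ is $\Gamma(\beta|_{B'},R')$, and $\sigma(R')\perp_{\sigma(B')}\sigma(B)$.
\end{definition}

\begin{lemma}\label{existence}
Given a rule, there is a unique joint law $\lambda$ for the answers to all queries such that:
\begin{enumerate}
\item If $P$ is countable and closed, the law on $P_i\cup P_{\overline i}$ is $\Gamma(\lambda|_{P_{\overline i}},P_i)$.
\item If $P$ is closed and $R$ is a set of queries at $i$ with parameters in $P$, then $\sigma(R)\perp_{P[i]}\sigma(P)$.
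\end{enumerate}
The same holds if queries carry additional labels. It also holds if $G$ permutes the queries, respecting variables and parameters, and all sets and laws here and in Definition \ref{rule} are required to be invariant.
\end{lemma}
\begin{proof}
Partition a countable closed set into finitely many blocks, so that the queries in each block are at the same variable and involve the same variables. For each closed union $U$ of blocks we define a law $\lambda_U$ satisfying (1), compatibly with restriction, by induction on the number of blocks.

Call a block $R\subseteq U$ \emph{removable} if $U\setminus R$ is closed. If $R$ is removable and is at $i$, let $\kappa_R$ be the conditional law of $Z_R$ given the remaining coordinates under $\Gamma(\lambda_{U_{\overline i}},U_i)$. By (1) for $U\setminus R$, those coordinates have the same law under $\lambda_{U\setminus R}$. We can therefore extend $\lambda_{U\setminus R}$ by $\kappa_R$, and we call the result $\lambda_U$.

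Let $R'$ be another removable block, at $i'$. If $i'=i$, both choices extend $\lambda_{U\setminus(R\cup R')}$ by the conditional law of $Z_{R\cup R'}$ under $\Gamma(\lambda_{U_{\overline i}},U_i)$. Suppose $i'\neq i$. Then $R'$ is disjoint from $U_i$ and contains none of its parameters. By Definition \ref{rule}, $\kappa_R$ does not depend on $Z_{R'}$ and is the same kernel as the one defined using $U\setminus R'$. The same is true with $R$ and $R'$ exchanged. So both choices extend $\lambda_{U\setminus(R\cup R')}$ by $\kappa_R\otimes\kappa_{R'}$, and $\lambda_U$ is well defined.

Every smaller closed union omits a removable block: among the blocks it omits, take one involving the most variables. This proves compatibility. If $U_i\cup U_{\overline i}\neq U$, then (1) follows by induction, since $U_i\cup U_{\overline i}$ is closed. Otherwise every block in $U_i$ is removable, and (1) holds by construction, or trivially if $U_i$ is empty.

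Refining the partition does not change the law, since the pieces of a block can be added consecutively. So we have compatible laws on all countable closed sets, and Kolmogorov's theorem gives $\lambda$. Property (2) holds for countable sets by construction. It follows in general because each random variable, in particular each conditional expectation given $\sigma(P)$, depends on countably many answers. Conversely, (1) and (2) force each step of the construction, which proves uniqueness.

Labels play no role in the argument. In the invariant case we use invariant blocks. Each $\lambda_U$ is then a relatively independent product of invariant laws over a common factor, and so is invariant.
\end{proof}

The \emph{plain rule} answers a query by applying its maps $\phi_g$ to the answers of its parameters and taking $\Lim_g$. It is a rule by Lemma \ref{plus}(2). Let $\Omega_L$ be the resulting probability space, and let $\cl F_S$ be generated by the queries involving only variables in $S$. By uniqueness, $\cl F_S$ is a copy of $\Omega_S$.

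After rescaling, every real $\cl F_{L\setminus\{i\}}$-measurable family is given by a query at $i$. Thus Lemma \ref{existence}(1) says that the answers at $i$ realize the extension $\cl F_{L\setminus\{i\}}^+$ inside $\Omega_L$. We write $\Lim^i$ for the limit in this realization.

The next lemma lets us check a conditional independence one variable at a time.

\begin{lemma}\label{local}
In $\Omega_L$, let $P$ and $P\cup R$ be closed and let $\cl A\subseteq\sigma(P)$. Suppose that whenever $R_i\neq\emptyset$ and $H$ is $R[i]$-measurable, $\E(H\mid P[i])$ is $\cl A$-measurable. Then $\sigma(R)\perp_{\cl A}\sigma(P)$.
\end{lemma}
\begin{proof}
Split $R$ into finitely many batches, each at a single variable, listed in order of the number of variables involved. Let $H$ be a function of a batch at $i$, and let $R'$ be the union of the earlier batches. The hypothesis says that $R[i]\perp_{\cl A\cap P[i]}P[i]$. Together with Lemma \ref{existence}(2), this gives
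\[\E(H\mid\sigma(P\cup R'))=\E(H\mid P[i]\vee R'[i])=\E\big(H\mid(\cl A\cap P[i])\vee R'[i]\big).\]
So each batch is independent of $\sigma(P)$ given $\cl A$ and the earlier batches. Apply the chain rule.
\end{proof}

\section{From Limits to Infinite Sets}
Let $S\subseteq L$, let $h:G^S\rightarrow\{0,1\}$, and let $\tau$ be an ordering of $S$. We define an $\cl F_S$-measurable random variable $[h]_\tau$. If $S$ is empty, it is the constant $h$. If $\tau$ consists of $i$ followed by $\tau'$, then
\[[h]_\tau:=\Lim^i_g\,[h(g,\cdot)]_{\tau'},\]
where $g$ is placed in coordinate $i$. The map $h\mapsto[h]_\tau$ is multiplicative, so $[h]_\tau\in\{0,1\}$.

\begin{definition}
For $f:G^L\rightarrow\{0,1\}$, let $E_f$ be the event that $[f]_\tau=1$ for every ordering $\tau$ of $L$. We say $f$ is \emph{rich} if $\PP(E_f)>0$.
\end{definition}

\begin{lemma}\label{extract}
If $f$ is rich then there are infinite sets $B_i\subseteq G$ with $f=1$ on $\prod_{i\in L}B_i$.
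\end{lemma}
\begin{proof}
For a tuple $B=(B_i)$ of finite sets and $S\subseteq L$, put
\[h_{S,B}(z):=\prod_{b\in\prod_{j\notin S}B_j}f(z,b)\qquad(z\in G^S).\]
Let $E(B)$ be the event that $[h_{S,B}]_\tau=1$ for every $S$ and every ordering $\tau$ of $S$. When all the $B_i$ are empty, $E(B)=E_f$. Whenever $\PP(E(B))>0$, the case $S=\emptyset$ shows that $f=1$ on $\prod B_i$. It therefore suffices to show that any one $B_i$ can be enlarged while keeping this probability positive.

Let $B^g$ result from adding $g$ to $B_i$. This leaves $h_{S,B}$ unchanged if $i\in S$, and otherwise multiplies it by $h_{S\cup\{i\},B}(g,\cdot)$. So $1_{E(B^g)}=1_{E(B)}\xi_g$, where
\[\xi_g:=\prod_{S\not\ni i}\ \prod_\tau\ [h_{S\cup\{i\},B}(g,\cdot)]_\tau.\]
Each $\xi_g$ is $\cl F_{L\setminus\{i\}}$-measurable, and $\Lim^i_g\xi_g\geq1_{E(B)}$. With $p=\PP(E(B)\mid\cl F_{L\setminus\{i\}})$, we get
\[m_g\PP(E(B^g))=m_g\E(p\,\xi_g)=\E(p\Lim^i_g\xi_g)\geq\E(p^2)>0.\]
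Hence $\PP(E(B^g))>0$ for infinitely many $g$.
\end{proof}

The function $1_A$ of one variable is rich, since $\PP(E_{1_A})=m(1_A)$. So the Main Theorem follows by applying the next statement $k-1$ times, and then Lemma \ref{extract}.

\begin{theorem}\label{split}
Let $G$ be as in Theorem \ref{main}. If $f(z,y)$ is rich, where $z$ is a finite tuple of variables, then so is
\[f^*(z,x,y):=f(z,xy).\]
\end{theorem}

From now on $L=\Lambda\cup\{x,y\}$, where $\Lambda$ indexes the tuple $z$. Let $\qs X$ be the set of queries not involving $y$, and $\qs Y$ the set of queries not involving $x$. Put
\[\cl X:=\sigma(\qs X),\qquad\cl Y:=\sigma(\qs Y),\qquad\cl N:=\cl F_\Lambda.\]
Several proofs below are by induction on $|\Lambda|$. In these, once $i\in\Lambda$ has been fixed, a subscript $0$ marks the corresponding object for $\Lambda\setminus\{i\}$, and a superscript $+$ refers to $\Lim^i$. When $\Lambda$ is empty there is no such $i$, and the inductive hypothesis is not used.

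\begin{lemma}\label{XY}
$\cl X\perp_{\cl N}\cl Y$.
\end{lemma}
\begin{proof}
Use induction on $|\Lambda|$ and Lemma \ref{local}, with $P=\qs X$ and $R=\qs Y$. At $y$, the hypothesis of that lemma is Lemma \ref{plus}(2). At $i\in\Lambda$ we have $P[i]=\cl X_0^+$ and $R[i]=\cl Y_0^+$, and these are independent given $\cl N_0^+$ by Lemma \ref{plus}(3).
\end{proof}

\section{Exchangeable Copies}
In this section we treat the orderings in which $x$ precedes $y$.

For $h\in G$ and a query $q$, let $q^h$ be obtained by replacing the maps $\phi_g$ with $\phi_{hg}$ in every query at $y$ occurring in the recursive description of $q$. Since $m$ is invariant, this permutation of the queries preserves the plain rule, and hence the law of the answers. So $T_hZ_q:=Z_{q^h}$ defines a measure-preserving action on $\cl Y$. It fixes every $\cl N$-measurable function and commutes with $\Lim^i$ for $i\in\Lambda$. Let $\cl I:=I(\cl Y)$. Then $\cl N\subseteq\cl I$, and $\cl I_0^+\subseteq\cl I$ for each $i\in\Lambda$.

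For a $\cl Y$-measurable $\xi$, define
\[\overline\xi:=\Lim^x_gT_g\xi.\]
This map preserves joint distributions and fixes $\cl I$-measurable functions. Let $\overline{\cl Y}$ be its image $\sigma$-algebra. For $q\in\qs Y$, the variable $\overline{Z_q}$ is the answer to a query $\overline q$ at $x$ with parameters $(q^g)_{g\in G}$. Let $\overline{\qs Y}$ be the set of these queries.

\begin{definition}
The \emph{hull} of a set of queries is its least superset which contains every query at a variable in $\Lambda$ whose parameters it contains. Let $\qs V$ be the hull of $\overline{\qs Y}$, and let $\cl V:=\sigma(\qs V)$.
\end{definition}

A variable in $\Lambda$ can occur in $\qs V$ in two ways, inside the limit in $x$ or outside it. We will show that these behave like two members of an exchangeable sequence.

Consider queries in the variables $\Lambda\cup\{y\}$ which carry a label in $\{0,1,2,\ldots\}$, their parameters being labelled queries as well. The group acts on them by $q\mapsto q^h$, keeping the labels. We define a rule on invariant sets and laws. Given $(B,\beta)$, the group acts on $\Omega=([0,1]^B,\cl F,\beta)$. Take a sequence of copies of $\Omega^+$, relatively independent over $\cl F^\sharp$, and answer a query with label $n$ by taking its limit in the $n$th copy. Thus, if $H_n$ belongs to the $n$th copy,
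\[\E\prod_nH_n=\E\prod_n\E(H_n\mid\cl F^\sharp).\]

If the $H_n$ are $\cl A^+$-measurable, where $\cl A=\sigma(B')$, then Lemma \ref{sharp} lets us replace $\cl F^\sharp$ by $\cl A^\sharp$ in these conditional expectations. With Lemma \ref{plus}(2), this verifies Definition \ref{rule}. The resulting laws are invariant. For queries at a variable in $\Lambda$, this is because the action extends to $\Omega^+$ and preserves $\cl F^\sharp$. For queries at $y$, the action on $\Omega$ is trivial, so the copies coincide and we have the plain rule.

Let $\widetilde\Omega$ be the space which Lemma \ref{existence} gives for this rule. For $c\in\{0,1,\ldots\}^\Lambda$, label every query at $i\in\Lambda$ by $c_i$ and every query at $y$ by $0$. On these queries the rule is the plain one, so we get a measure-preserving embedding $E\mapsto E^c$ of $\cl Y$ in $\widetilde\Omega$. Also, by uniqueness, the law on $\widetilde\Omega$ is unchanged by permuting the labels at any one variable. An infinite exchangeable sequence of events satisfies $\PP(F_0\cap F_1)\geq\PP(F_0)^2$. Applying this once for each variable in $\Lambda$, we get
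\begin{equation}\label{cube}
\PP\Big(\bigcap_{c\in\{0,1\}^\Lambda}E^c\Big)\geq\PP(E)^{2^{|\Lambda|}}\qquad(E\in\cl Y).
\end{equation}

To each $q\in\qs V$ we associate a labelled query $\widetilde q$. If $q=\overline p$, take $p$ with all labels $0$. Otherwise, replace each parameter $p$ of $q$ by $\widetilde p$, and give the result the label $1$. The queries $\widetilde q$ form a closed invariant set.

\begin{lemma}\label{model}
The families $(Z_q)_{q\in\qs V}$ in $\Omega_L$ and $(Z_{\widetilde q})_{q\in\qs V}$ in $\widetilde\Omega$ have the same distribution. Moreover, $\cl V\perp_{\cl I}\cl Y$.
\end{lemma}
\begin{proof}
We use induction on $|\Lambda|$. Both assertions hold for $\overline{\qs Y}$ in place of $\qs V$, the second because $\E(\overline\xi\mid\cl Y)=\E(\xi\mid\cl I)$ by the mean ergodic theorem. We add the rest of $\qs V$ in batches. A batch consists of the new queries at one variable which involve a given number of variables of $\Lambda$, and batches are listed in order of that number.

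Suppose the assertions hold for the queries added so far, and let $\cl U$ be the $\sigma$-algebra they generate. Let the next batch be at $i$, and let $H$ be a function of it. Let $\cl R$ be generated by those queries added so far which are at $i$ or do not involve $i$. Then $H$ is $\cl V_0^+$-measurable and $\overline{\cl Y}_0\subseteq\cl R\subseteq\cl V_0^+$.

In $\Omega_L$, the inductive hypothesis and Lemma \ref{plus}(3) give $\cl V_0^+\perp_{\cl I_0^+}\cl Y_0^+$. So by Lemma \ref{existence}(2),
\begin{equation}\label{kernel}
\E(H\mid\cl Y\vee\cl U)=\E(H\mid\cl Y_0^+\vee\cl R)=\E(H\mid\cl I_0^+\vee\cl R).
\end{equation}
The right side is $\cl U$-measurable, because $\cl I_0^+\subseteq\cl I\subseteq\overline{\cl Y}$. Thus the second assertion persists.

Now work in $\widetilde\Omega$, using the same names for the corresponding objects. The answers at $i$ with labels $0$ and $1$ realize two copies of $\cl V_0^+$, relatively independent over $\cl V_0^\sharp$. Both $H$ and $\cl R$ lie in copy $1$. The queries at $i$ with all labels $0$ generate the subalgebra $\cl D=(\overline{\cl Y}_0)^+$ of copy $0$. By Lemma \ref{sharp}, $\cl D$ is independent of copy $1$ given $(\overline{\cl Y}_0)^\sharp=\overline{\cl Y}_0\vee\cl I_0^+$. Hence Lemma \ref{existence}(2) gives
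\[\E(H\mid\cl U)=\E(H\mid\cl D\vee\cl R)=\E(H\mid\cl I_0^+\vee\cl R).\]
Here and in (\ref{kernel}), the last expression is computed within $\cl V_0^+$, whose distribution is the same in both spaces by the inductive hypothesis. The inclusions of $\cl I_0^+$ in $\cl U$ also correspond, since a limit of invariant functions is fixed by $\xi\mapsto\overline\xi$ in $\Omega_L$ and is the same for every label in $\widetilde\Omega$. So the first assertion persists as well.
\end{proof}

Let $\qs C$ be a set of queries at $y$ with no parameters, and let $\cl C\subseteq\cl Y$ be generated by its hull. For $D\in\cl C$, let $D^*\in\cl V$ be the event obtained by replacing each $q\in\qs C$ with $\overline q$ throughout the queries defining $D$. Under Lemma \ref{model}, $D^*$ corresponds to $D^{(1,\ldots,1)}$. In particular, $D\mapsto D^*$ is well defined and preserves measure.

\begin{lemma}\label{half}
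Let $f:G^{\Lambda\cup\{y\}}\rightarrow\{0,1\}$, and let $S$ be the event that $[f^*]_\tau=1$ for every $\tau$ in which $x$ precedes $y$. Then $S\in\cl V$, and for each $D\in\cl C$,
\[\PP(S\cap D^*)\geq\PP(E_f\cap D)^{2^{|\Lambda|}}.\]
\end{lemma}
\begin{proof}
Write $\tau=(\tau',x,\tau'')$, so that $y$ occurs in $\tau''$. For fixed values $z'$ of the variables in $\tau'$, the definitions give
\[[f^*(z',\cdot)]_{(x,\tau'')}=\Lim^x_gT_g[f(z',\cdot)]_{\tau''}=\overline{[f(z',\cdot)]_{\tau''}}.\]
Taking the remaining limits shows that $[f^*]_\tau$ is $\cl V$-measurable. Under Lemma \ref{model}, the event $[f^*]_\tau=1$ corresponds to $\{[f]_{(\tau',\tau'')}=1\}^c$, where $c$ is the indicator of the variables in $\tau'$. So the event corresponding to $S\cap D^*$ contains $\bigcap_{c\in\{0,1\}^\Lambda}(E_f\cap D)^c$, and (\ref{cube}) applies.
\end{proof}

Since $m$ is invariant on both sides, this whole section also applies to the opposite group, with $x$ and $y$ exchanged. The action is then right translation of $x$. We write $\cl J\subseteq\cl X$ for its invariant $\sigma$-algebra, and $\qs W$, $\cl W$ for the counterparts of $\qs V$, $\cl V$.

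\section{The Bohr Compactification}\label{bohr}
It remains to describe how $\cl V$ and $\cl W$ depend on each other. From here on, $G$ satisfies the hypothesis of Theorem \ref{main}.

Let $\pi:G\rightarrow K$ be the Bohr compactification. Thus $K$ is a compact group, $\pi(G)$ is dense, and every finite-dimensional unitary representation of $G$ factors through $K$. There are only countably many irreducible ones, so $K$ is metrizable. Put
\[\theta_x:=\Lim^x_g\pi(g),\qquad\theta_y:=\Lim^y_g\pi(g),\qquad\theta:=\theta_x\theta_y.\]
We have $T_h\theta_y=\pi(h)\theta_y$, and therefore $\overline{\theta_y}=\theta$. The conditional law of $\theta_y$ given $\cl I$ is invariant under a dense subgroup, so it is Haar measure. The same is true of $\theta_x$ given $\cl J$.

\begin{lemma}\label{low}
$\overline{\cl Y}$ is independent of $\cl X\vee\cl Y\vee\cl W$ given $\cl I\vee\sigma(\theta)$.
\end{lemma}
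\begin{proof}
The set $P=\qs X\cup\qs Y\cup\qs W$ is closed, and its queries at $x$ do not involve $y$. So $P[x]=\cl Y\vee\cl N^+$, where here $+$ refers to $\Lim^x$. By Lemma \ref{existence}(2), it suffices to show that $\E(\overline\xi\mid\cl Y\vee\cl N^+)$ is $\cl I\vee\sigma(\theta)$-measurable for each real $\cl Y$-measurable $\xi$.

If $\xi$ is $\cl I\vee\sigma(\theta_y)$-measurable, then $\overline\xi$ is itself $\cl I\vee\sigma(\theta)$-measurable. So assume that $\E(\xi\mid\cl I\vee\sigma(\theta_y))=0$. For a real $\cl Y$-measurable $\eta$ and an $\cl N$-measurable family $(\nu_g)$,
\[\E\big(\overline\xi\,\eta\Lim^x_g\nu_g\big)=m_g\E\big(\nu_g\,\E(\eta\,T_g\xi\mid\cl I)\big).\]
It is therefore enough to prove that
\begin{equation}\label{wm}
m_g\|\E(\eta\,T_g\xi\mid\cl I)\|_2^2=0.
\end{equation}

Pass to the standard factor generated by the translates of $\xi$, $\eta$ and $\theta_y$, and let $\int\mu_\omega\,d\PP(\omega)$ be its ergodic decomposition. Suppose that the vector $v$ lists an orthonormal basis of a finite-dimensional invariant subspace of $L^2(\mu_\omega)$. Then $T_gv=\rho(\pi(g))v$ for a representation $\rho$ of $K$. The function $\rho(\theta_y)^{-1}v$ is invariant, hence constant, so $v$ is a function of $\theta_y$.

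It follows that, for almost every $\omega$, $\xi$ is orthogonal to all such subspaces. By the spectral theorem for Hilbert--Schmidt operators, $\xi\otimes\xi$ is then orthogonal to the invariant functions of $\mu_\omega\times\mu_\omega$. The same therefore holds for $\mu=\int\mu_\omega\times\mu_\omega\,d\PP(\omega)$. The left side of (\ref{wm}) equals $m_g\int(\eta\otimes\eta)\,T_g(\xi\otimes\xi)\,d\mu$, which vanishes by the mean ergodic theorem.
\end{proof}

The following lemma uses the full strength of the hypothesis on $G$. Its point is that the stated limit lies in a join of extensions, and not merely in the extension of a join.

\begin{lemma}\label{convolution}
The variable $\theta$ is Haar distributed and independent of $\cl J\vee\cl I$. Furthermore, fix $i\in\Lambda$, and let $(\cl A,\cl A')$ be either $(\cl J_0,\cl I_0)$ or $(\cl N_0,\cl N_0)$. If $(a_g)$ is an $\cl X_0$-measurable family and $(b_g)$ is a $\cl Y_0$-measurable family, then
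\[\Lim^i_g\E\big(a_gb_g\mid\cl A\vee\cl A'\vee\sigma(\theta)\big)\]
is measurable with respect to $\cl A^+\vee\cl A'^+\vee\sigma(\theta)$.
\end{lemma}
\begin{proof}
Let $\rho$ range over the irreducible representations of $K$, with dimensions $d_\rho$. For nontrivial $\rho$, Lemma \ref{XY} gives
\[\E(\rho(\theta)\mid\cl J\vee\cl I)=\E(\rho(\theta_x)\mid\cl J)\,\E(\rho(\theta_y)\mid\cl I)=0,\]
which proves the first assertion.

Assume $|a_g|,|b_g|\leq1$, and put
\[\widehat a_g(\rho):=\E(a_g\,\rho(\theta_x)^{-1}\mid\cl A),\qquad
\widehat b_g(\rho):=\E(b_g\,\rho(\theta_y)^{-1}\mid\cl A').\]
By Lemma \ref{XY}, $\E(a_gb_g\,\rho(\theta)^{-1}\mid\cl A\vee\cl A')=\widehat b_g(\rho)\widehat a_g(\rho)$. The Peter--Weyl theorem now gives the orthogonal expansion
\[\E\big(a_gb_g\mid\cl A\vee\cl A'\vee\sigma(\theta)\big)=\sum_\rho d_\rho\tr\big(\widehat b_g(\rho)\widehat a_g(\rho)\rho(\theta)\big).\]
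In the Hilbert--Schmidt norm, Bessel's inequality gives $\sum_\rho d_\rho\|\widehat a_g(\rho)\|^2\leq1$ almost surely, and likewise for $b_g$. So the sum of the terms with $d_\rho>d$ has squared $L^2$ norm at most
\[\E\sum_{d_\rho>d}d_\rho\|\widehat b_g(\rho)\|^2\|\widehat a_g(\rho)\|^2\leq\frac1d,\]
uniformly in $g$. Only finitely many terms have $d_\rho\leq d$, so the limit of their sum is $\cl A^+\vee\cl A'^+\vee\sigma(\theta)$-measurable. It is within $d^{-1/2}$ in $L^2$ of the limit in question. Let $d\rightarrow\infty$.
\end{proof}

\section{The Inductive Step}
Embed $K$ in $[0,1]^{\mathbb N}$, and take $\qs C$ to be the set of queries whose answers are the coordinates of $\theta_y$. The answers to $\overline{\qs C}=\{\overline q:q\in\qs C\}$ are the coordinates of $\theta$. Let $\cl B$ be generated by the hull of $\overline{\qs C}$, so that $\cl B=\{D^*:D\in\cl C\}$.

The $\sigma$-algebra $\cl B$ is obtained from $\theta$ by repeatedly applying Borel maps and limits at variables in $\Lambda$. The construction for the opposite group also produces $\theta=\theta_x\theta_y$. It therefore gives the same $\cl B$ and, after renaming $y$ as $x$ in $D$, the same event $D^*$. In particular,
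\[\cl N\vee\sigma(\theta)\subseteq\cl B\subseteq\cl V\cap\cl W.\]

\begin{lemma}\label{B}
$\cl B$ is independent of $\cl X\vee\cl Y$ given $\cl N\vee\sigma(\theta)$. Consequently, $\cl J\perp_{\cl B}\cl I$.
\end{lemma}
\begin{proof}
We use induction on $|\Lambda|$ and Lemma \ref{local}. Let $P=\qs X\cup\qs Y\cup\overline{\qs C}$, and let $R$ be the hull of $\overline{\qs C}$ with $\overline{\qs C}$ removed. Then $\sigma(P)=\cl X\vee\cl Y$. For $i\in\Lambda$ we have $P[i]=\cl X_0^+\vee\cl Y_0^+$ and $R[i]\subseteq\cl B_0^+$. For families as in Lemma \ref{convolution}, Lemma \ref{plus}(1) and the inductive hypothesis give
\[\E\big(\Lim^i_ga_g\cdot\Lim^i_gb_g\mid\cl B_0^+\big)=\Lim^i_g\E\big(a_gb_g\mid\cl N_0\vee\sigma(\theta)\big).\]
By Lemma \ref{convolution}, this is $\cl N_0^+\vee\sigma(\theta)$-measurable. So $P[i]$ and $\cl B_0^+$ are independent given $\cl N_0^+\vee\sigma(\theta)$, and Lemma \ref{local} proves the first assertion.

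Now let $a$ be $\cl J$-measurable and $b$ be $\cl I$-measurable. Since $\theta$ is independent of $\cl J\vee\cl I$, we have $\E(ab\mid\cl B)=\E(ab\mid\cl N)$. By Lemma \ref{XY} this equals $\E(a\mid\cl N)\,\E(b\mid\cl N)$, which proves the second assertion.
\end{proof}

\begin{lemma}\label{independent}
The following hold:
\begin{enumerate}
\item $\cl V\vee\cl W$ is independent of $\cl X\vee\cl Y$ given $\cl J\vee\cl I\vee\sigma(\theta)$.
\item $\cl V\perp_{\cl B}\cl W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both by induction on $|\Lambda|$. Let $P=\qs X\cup\qs Y\cup\qs W\cup\overline{\qs Y}$ and $R=\qs V\setminus\overline{\qs Y}$. For $i\in\Lambda$,
\[P[i]=\cl X_0^+\vee\cl Y_0^+\vee\cl W_0^+\vee\overline{\cl Y}_0,\qquad R[i]\subseteq\cl V_0^+.\]
For families as in Lemma \ref{convolution}, part (1) of the inductive hypothesis gives
\[\E\big(\Lim^i_ga_g\cdot\Lim^i_gb_g\mid(\cl V_0\vee\cl W_0)^+\big)=\Lim^i_g\E\big(a_gb_g\mid\cl J_0\vee\cl I_0\vee\sigma(\theta)\big).\]
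By that lemma, $\cl X_0^+\vee\cl Y_0^+$ is therefore independent of $(\cl V_0\vee\cl W_0)^+$ given $\cl J_0^+\vee\cl I_0^+\vee\sigma(\theta)$. Since $\cl J_0^+\vee\sigma(\theta)\subseteq\cl W_0^+$, every $\cl V_0^+$-measurable $H$ satisfies
\[\E(H\mid P[i])=\E(H\mid\cl I_0^+\vee\overline{\cl Y}_0\vee\cl W_0^+).\]
Part (2) of the inductive hypothesis and Lemma \ref{plus}(3) give $\cl V_0^+\perp_{\cl B_0^+}\cl W_0^+$. As $\cl I_0^+\vee\overline{\cl Y}_0\subseteq\cl V_0^+$, we may replace $\cl W_0^+$ by $\cl B_0^+$ on the right. Hence $\E(H\mid P[i])$ is $\overline{\cl Y}\vee\cl B$-measurable.

By Lemma \ref{local}, $\E(v\mid\sigma(P))$ is $\overline{\cl Y}\vee\cl B$-measurable for every $\cl V$-measurable $v$. Conditioning further and using Lemma \ref{low}, we find that
\[v':=\E(v\mid\cl X\vee\cl Y\vee\cl W)\]
is $\cl I\vee\cl B$-measurable. Symmetrically, if $w$ is $\cl W$-measurable then $w':=\E(w\mid\cl X\vee\cl Y\vee\cl V)$ is $\cl J\vee\cl B$-measurable. It follows that
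\[\E(vw\mid\cl X\vee\cl Y\vee\cl B)=v'w'.\]
Conditioning this identity on $\cl X\vee\cl Y$ gives (1), by the first assertion of Lemma \ref{B}. Conditioning it on $\cl B$ gives (2), by the second assertion.
\end{proof}

We can now prove Theorem \ref{split}. Let $f$ be rich. Write $E_{f^*}=S\cap S'$, where $S\in\cl V$ accounts for the orderings in which $x$ precedes $y$, and $S'\in\cl W$ for the others. The event
\[F:=\{\PP(E_f\mid\cl C)>0\}\in\cl C\]
has positive probability, and so does $F^*$. Every subevent of $F^*$ in $\cl B$ of positive probability has the form $D^*$, with $D\subseteq F$ and $\PP(D)>0$. For such a $D$ we have $\PP(E_f\cap D)>0$, and so $\PP(S\cap D^*)>0$ by Lemma \ref{half}. Thus $\PP(S\mid\cl B)>0$ almost everywhere on $F^*$. The same is true of $S'$. By Lemma \ref{independent},
\[\PP(E_{f^*})=\E\big(\PP(S\mid\cl B)\,\PP(S'\mid\cl B)\big)>0.\]
This proves Theorem \ref{split}, and with it the Main Theorem.

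Finally, we check that the groups of Corollary \ref{examples} satisfy the hypothesis. Tits' theorem \cite{Tits} says that a linear group in characteristic zero either contains a nonabelian free group or is virtually solvable. Also, the identity component of a compact solvable Lie group is a torus. So the image of an amenable group $G$ in $U(d)$ is virtually abelian. If $G$ is infinite and simple, this image must be trivial.

In the finitely generated case, every subgroup $H$ of finite index has finite abelianization, so the image is finite. By Jordan's theorem, it has an abelian subgroup of index bounded in terms of $d$. The kernel therefore contains $[H,H]$ for some $H$ of bounded index. There are only finitely many such $H$, so all $d$-dimensional unitary representations factor through a single finite quotient of $G$.

\end{document}
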